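# SHARP MINIMAX SOBOLEV TESTS OF GOODNESS OF FIT ON COMPACT RIEMANNIAN MANIFOLDS

Claude

*Autonomous unpublished manuscript*

Weighted Sobolev tests of a composite hypothesis on a compact Riemannian manifold are constructed which have a standard normal limit under the null hypothesis and attain the exact minimax power against Sobolev alternatives of smoothness $s>0$. A single test, consistent against all alternatives, attains the exact adaptive minimax power when the smoothness and the radius are unknown. The null hypothesis may be any closed family of densities, parametric or not, which is bounded away from zero and bounded in a Hölder space $C^m$ with $m>2s$. The condition $m>2s$ cannot be weakened. Explicit formulae are given for $SO(3)$.

**1. Introduction.** Jupp [19] turned Giné's [11] Sobolev tests of uniformity into tests of goodness of fit by weighting each observation by the reciprocal of the fitted density. For coefficients which converge as the sample size $n$ increases, he obtained a limiting distribution, and he proved consistency against all alternatives when no limiting coefficient vanishes. The limit depends on the model and on the estimator, and it is seldom explicit. Moreover, consistency does not say how small a departure can be detected or how the coefficients should be chosen. Related tests on manifolds include those of Boulerice and Ducharme [1], data-driven tests of uniformity [20], Stein tests [25] and tests based on characteristic functions [5].

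Minimax theory addresses these questions. In Gaussian white noise, Ermakov [6] found the exact minimax power against a Sobolev ball with an $L^2$ ball removed. Spokoiny [22] showed that ignorance of the smoothness costs a power of $\log\log n$. Ingster and Suslina [17] found the exact adaptive power for a known radius, and Ji and Nussbaum [18] did so for an unknown one. For independent observations from a density, exact results with known smoothness were given by Ermakov for a simple hypothesis [7] and, in work on kernel tests, also for parametric hypotheses [8]. The adaptive results known to me for densities give only rates. Ingster [16] obtained the optimal rate for a simple hypothesis, and Fromont and Laurent [9] treated translation/scale families with an extra logarithmic factor. See [12] for recent rates for kernel tests. Transfer from white noise by asymptotic equivalence is not available at low smoothness [2].

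This paper gives exact results for composite hypotheses on an arbitrary compact manifold. The statistics are Jupp's, modified by removing the diagonal terms, including the constant eigenfunction and using coefficients outside his convergence condition. General powers of the fitted density are allowed as weights, so that the ordinary $L^2$ distance and the $\chi^2$ distance are also covered. Let $u_n$ be the explicit signal-to-noise ratio (3.9), $\Phi$ the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. The main results are as follows.

(i) The null limit is $N(0,1)$, whatever the model (Theorem 1).

(ii) For known smoothness $s$, the minimax probability of a type II error at level $\alpha$ is $\Phi(z_\alpha-u_n)+o(1)$ (Theorem 3).

(iii) For unknown smoothness and radius, it is $(1-\alpha)\Phi(\sqrt{2\log\log n}-u_n)+o(1)$. It is attained by a test which is consistent against every distribution outside the model (Theorem 4).

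(iv) Statements (ii) and (iii) hold for every $s<m/2$, where $m$ is the Hölder smoothness of the model. If $s\ge m/2$, there are models for which no test has nontrivial minimax power (Theorem 5).

No identifiability is required, and the alternatives may be unbounded. Result (iii) for all $s>0$ appears to be new even for uniformity on the circle.

The optimal coefficients are Ermakov's. The form of (iii), and the plan of proving it by a grid of tests and a truncated mixture over separated frequency bands, come from [17]. The sufficiency of twice the smoothness occurs at the level of rates in Bull and Nickl [3]; see also [10] for large null hypotheses in regression. For special null hypotheses, such as Sobolev balls, it is not needed for the rate [4].

Section 2 contains two lemmas. The tests and their properties are given in Section 3, and Section 4 specializes them to $SO(3)$.

**2. Spectral weights and quadratic statistics.** Let $M$ be a compact connected Riemannian manifold of dimension $d$, without boundary, with uniform probability measure $\mu$. The inner product and norm of $L^2(M,\mu)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. Let $\phi_0=1,\phi_1,\dots$ be an orthonormal basis of eigenfunctions of the nonnegative Laplacian $\Delta$, with eigenvalues $0=\lambda_0^2<\lambda_1^2\le\cdots$. Let $\Pi_\lambda$ be the projection onto the span of the $\phi_k$ with $\lambda_k\le\lambda$. The local Weyl law [15] states that, uniformly in $x$,

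$$(2.1)\qquad \sum_{\lambda_k\le\lambda}\phi_k(x)^2=\omega\lambda^d+O((1+\lambda)^{d-1}),$$

where $\omega$ is $(2\pi)^{-d}\operatorname{vol}(M)$ times the volume of the unit ball of $\mathbb R^d$. Put

$$|h|_s^2=\sum_k\lambda_k^{2s}\langle h,\phi_k\rangle^2,\qquad \|h\|_{H^s}^2=\sum_k(1+\lambda_k^2)^s\langle h,\phi_k\rangle^2 .$$

Besides the embedding $H^t\subset C^s$ for $t>s+d/2$, two standard facts about Hölder spaces [23] will be used. For $0\le s<t$,

$$(2.2)\qquad \|vh\|_{H^s}\le C\|v\|_{C^t}\|h\|_{H^s},$$

and there is an $\eta>0$ such that

$$(2.3)\qquad \|v\|_{C^s}\le C\|v\|^\eta\qquad\text{for $v$ in a bounded subset of } C^t .$$

Both are uniform for $s$ in compact subsets of $[0,t)$. Multiplication by $v$ is denoted by $\mathsf M_v$. By (2.1), its Hilbert–Schmidt norm on low frequencies satisfies

$$(2.4)\qquad \|\mathsf M_v\Pi_\Lambda\|_{\rm HS}\le C\Lambda^{d/2}\|v\|,\qquad\Lambda\ge1 .$$

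A *profile* is a left-continuous unimodal function $\beta:[0,\infty)\to[0,1]$ which vanishes on $(1,\infty)$. Positive powers of profiles are profiles. Put $I(\beta)=d\int_0^1\beta(z)z^{d-1}dz$. A profile and a cut-off $\Lambda\ge1$ define coefficients $b_k=\beta(\lambda_k/\Lambda)$ and an operator $B$ with $B\phi_k=b_k\phi_k$. The following estimates are of Szegő type; compare [21].

LEMMA 1. *Let $q$ range over a bounded subset of $C^t$, where $t>0$, and put $Q=\mathsf M_q$. There is a $c>0$ such that, uniformly in $\beta$, $q$ and $x$:*

(i) $\sum_kb_k\phi_k(x)^2=\omega I(\beta)\Lambda^d+O(\Lambda^{d-1})$.

(ii) $\|BQ-QB\|_{\rm HS}=O(\Lambda^{d/2-c})$.

(iii) *Both $\operatorname{tr}(B^2Q^2)$ and $\operatorname{tr}(BQBQ)$ equal $\omega\|q\|^2I(\beta^2)\Lambda^d+O(\Lambda^{d-c})$.*

PROOF. There is a signed measure $\xi$ on $[0,1]$, of total variation at most 2, with $\beta(z)=\xi([z,1])$. Hence $B=\int\Pi_{z\Lambda}\,\xi(dz)$. This gives (i) and reduces (ii) to the case $B=\Pi_\lambda$ with $\lambda\le\Lambda$.

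For smooth $v$, put $v_{jk}=\langle v\phi_k,\phi_j\rangle$. The function $\Delta(v\phi_k)-v\Delta\phi_k$ has coefficients $(\lambda_j^2-\lambda_k^2)v_{jk}$ and norm at most $C\|v\|_{C^2}(1+\lambda_k)$. Since also $\sum_jv_{jk}^2\le\|v\|_\infty^2$,

$$\sum_{j:\lambda_j>\lambda}v_{jk}^2\le C\|v\|_{C^2}^2(1+\lambda-\lambda_k)^{-2}\qquad\text{for }\lambda_k\le\lambda .$$

By (2.1), a unit interval in $[0,\Lambda]$ contains $O(\Lambda^{d-1})$ of the $\lambda_k$. Therefore

$$\|\Pi_\lambda\mathsf M_v-\mathsf M_v\Pi_\lambda\|_{\rm HS}^2=2\sum_{\lambda_k\le\lambda<\lambda_j}v_{jk}^2\le C\|v\|_{C^2}^2\Lambda^{d-1}.$$

Take $v=\Pi_Jq$ with $J=\Lambda^{1/(4d+8)}$. Then $\|v\|_{C^2}\le CJ^{d+2}=C\Lambda^{1/4}$ and $\|q-v\|\le CJ^{-t/2}$. Applying (2.4) to $q-v$ proves (ii). Finally, $\operatorname{tr}(B^2Q^2)=\int q^2\sum_kb_k^2\phi_k^2\,d\mu$, and this exceeds $\operatorname{tr}(BQBQ)$ by $\frac12\|BQ-QB\|_{\rm HS}^2$. $\square$

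Write $\ell=\log\log n$, and take $n$ large. A quantity is *negligible* if it is $O(e^{-c\sqrt{\log n}})$ for some $c>0$, and $\varepsilon_n$ denotes any negligible positive sequence. Negligibility is preserved by positive powers and by multiplication by $e^{o(\sqrt{\log n})}$. A random variable is *nearly normal* if the supremum distance between its distribution function and $\Phi$ is negligible. Constants $c,C,\eta$ may change from line to line. All estimates are uniform in the quantities which are allowed to vary.

The next lemma is a quantitative version of Hall's [13] martingale argument.

LEMMA 2. *Let $Y_1,\dots,Y_n$ be independent identically distributed centred random vectors with variance matrix $\Sigma$ and $\|Y_i\|^2\le\tau$. Let $A$ be symmetric with $\|A\|_{\rm op}\le1$. If $\|\Sigma\|_{\rm op}$, $\tau/n$ and $\operatorname{tr}\{(A\Sigma)^2\}-\frac12$ are negligible, then*

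$$S=\frac1{n-1}\sum_{i\ne j}\langle Y_i,AY_j\rangle$$

*is nearly normal and $ES^2=1+O(\varepsilon_n)$.*

PROOF. Put $H=\langle Y_1,AY_2\rangle$ and $k=\langle Y_1,A\Sigma AY_1\rangle$. Then $EH^2=Ek=\operatorname{tr}\{(A\Sigma)^2\}$, which gives $ES^2$. Also

$$EH^4\le C\tau^2,\qquad Ek^2\le C\tau\|\Sigma\|_{\rm op},\qquad E\langle Y_1,A\Sigma AY_2\rangle^2=\operatorname{tr}\{(A\Sigma)^4\}\le C\|\Sigma\|_{\rm op}^2 .$$

The variable $S$ is the sum of the martingale differences $D_j=2(n-1)^{-1}\sum_{i<j}\langle Y_i,AY_j\rangle$. Their conditional variances sum to

$$V=4(n-1)^{-2}\sum_j\sum_{i,i'<j}\langle Y_i,A\Sigma AY_{i'}\rangle .$$

Expanding the moments gives

$$\sum_jED_j^4+\operatorname{var}V\le C\big[n^{-2}EH^4+n^{-1}Ek^2+\operatorname{tr}\{(A\Sigma)^4\}\big]\le\varepsilon_n .$$

By the theorem of Heyde and Brown [14], the distribution function of a martingale with variance 1 is within $C(\sum_jED_j^4+\operatorname{var}V)^{1/5}$ of $\Phi$. Apply this to $S/(ES^2)^{1/2}$. $\square$

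**3. Sobolev tests of goodness of fit.**

3.1. *Weighted Sobolev statistics.* The observations $x_1,\dots,x_n$ are independent, with distribution $\nu$ and empirical distribution $\nu_n$. The null hypothesis is that $\nu$ has a density, with respect to $\mu$, in a nonempty family $\mathcal F$. The standing assumption is that, for some $0<m\le\infty$,

$$(3.1)\qquad\mathcal F\text{ is closed in }L^2,\text{ bounded in }C^m\text{ and bounded away from }0 .$$

Here $m=\infty$ means boundedness in every $C^t$. The family $\mathcal F$ is compact in the supremum norm. Any smooth positive parametric model with compact parameter space satisfies (3.1) with $m=\infty$.

Fix a real number $\gamma$. For $f\in\mathcal F$ and a density $g\in L^2$, put

$$w_f=f^{-\gamma},\qquad q_f=f^{1-2\gamma},\qquad h_f=w_f(g-f).$$

The value $\gamma=1$ gives Jupp's weighting and $\gamma=1/2$ that of [1]. For $\gamma=0$, $\|h_f\|$ is the ordinary $L^2$ distance.

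A *nearest point* of $g$ is an $f_*\in\mathcal F$ which minimizes $\|h_f\|$. Write $h_*=h_{f_*}$. The class of alternatives $\mathcal A(s,R,\rho)$ consists of the densities $g$ having a nearest point with

$$\|h_*\|\ge\rho,\qquad|h_*|_s\le R .$$

Since $\langle h_*,f_*^\gamma\rangle=0$, the constant part of $h_*$ is controlled by the rest. Thus $\|h_*\|_{H^s}$ and $\|g\|$ are bounded on this class. For $f,f'\in\mathcal F$,

$$(3.2)\qquad h_f-h_{f'}=\{(f'/f)^\gamma-1\}h_{f'}+w_f(f'-f).$$

So, by (2.2) and (2.3), if $s<m$ and $\|h_{f'}\|_{H^s}$ is bounded, then

$$(3.3)\qquad\|h_f-h_{f'}\|_{H^s}\le C\|f-f'\|^\eta .$$

Given $(\beta,\Lambda)$, define

$$\mathbf t(x)=\sum_{k\ge0}b_k^{1/2}\phi_k(x)\phi_k,\qquad K(x,y)=\langle\mathbf t(x),\mathbf t(y)\rangle,\qquad\mathbf y_f(x)=w_f(x)\mathbf t(x)-\int w_f\mathbf t\,f\,d\mu .$$

The statistics are

$$(3.4)\qquad U(f)=\frac1{n(n-1)}\sum_{i\ne j}\langle\mathbf y_f(x_i),\mathbf y_f(x_j)\rangle,\qquad Z(f)=\frac{nU(f)}{\sigma_f},$$

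where $\sigma_f^2=2\|q_f\|^2\sum_kb_k^2$. They do not depend on coordinates or on the choice of eigenbasis. The pair $(\beta,\Lambda)$ may depend on $n$, subject throughout to

$$(3.5)\qquad I(\beta^2)\ge\ell^{-3},\qquad e^{\sqrt{\log n}}\le\Lambda^{d/2}\le ne^{-\sqrt{\log n}} .$$

By Lemma 1, $c\ell^{-3}\Lambda^d\le\sigma_f^2\le C\Lambda^d$.

The tests use $Z(\hat f)$, where $\hat f\in\mathcal F$ is a measurable estimator of either of the following kinds.

(A) Set aside $\lceil n/\log n\rceil$ observations, and use them to estimate $\Pi_Jf$ by sample means. Let $\hat f$ be an $L^2$-closest member of $\mathcal F$ to this estimate. Here the integer $J\ge1$ minimizes $J^dn^{-1}\log n+\sup_{f\in\mathcal F}\|f-\Pi_Jf\|^2$, and $r_n^2$ denotes $\log n$ times the minimum. The statistic (3.4) is calculated from the remaining observations.

(B) Here $m>d/2$, and the whole sample is used both for $\hat f$ and for (3.4). With $r_n=n^{-1/2}\log n$, it is required that $\sup_{f\in\mathcal F}P_f(\|\hat f-f\|_{H^p}>r_n)\to0$ for some $p\in(d/2,m)$.

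Estimator (A) is always available. Case (B) covers $f(\cdot;\hat\theta)$ for any uniformly $\sqrt n$-consistent $\hat\theta$ in a smooth compact parametric model. In case (A) the number of remaining observations is $n\{1+O(1/\log n)\}$. It will still be written as $n$, since the factor is absorbed by the error terms below. In both cases

$$(3.6)\qquad\sup_{f\in\mathcal F}P_f(\|\hat f-f\|>r_n)\to0,\qquad n^{-1/2}\le r_n=O(n^{-t/(2t+d)})\quad\text{for all }t<m .$$

For (A) this follows from (2.1), (2.2) and Markov's inequality, because projection onto $\mathcal F$ at most doubles the error.

3.2. *Large-sample asymptotic properties.* Suppose that $\nu$ has a density $g$ with $\|g\|\le C$. Then $E\mathbf y_f=B^{1/2}h_f$, and the Hoeffding decomposition is

$$(3.7)\qquad Z(f)=\frac n{\sigma_f}\{\langle Bh_f,h_f\rangle+2L(f)\}+W(f),$$

where

$$L(f)=\int w_f\,Bh_f\,d(\nu_n-\nu),\qquad W(f)=V(w_f,w_f)/\sigma_f .$$

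Here $V(w,w')$ is $(n-1)^{-1}$ times the sum, over the pairs $(x_i,x_j)$ with $i\ne j$, of the kernel $w(x)w'(y)K(x,y)$ centred under $\nu$ in both variables.

LEMMA 3. (i) *For fixed $f\in\mathcal F$ and $\delta=\|g-f\|$,*

$$EL(f)^2\le Cn^{-1}\delta^2(1+\Lambda^{d/2}\delta),\qquad EW(f)^2\le C\ell^3 .$$

*If $\delta$ is negligible, then $W(f)$ is nearly normal.*

(ii) *Let $f_*\in\mathcal F$ and $\hat\delta=\|g-f_*\|+\|g-\hat f\|$. Put $e=0$ in case* (A), *and $e=\|\hat f-f_*\|_{H^p}$ in case* (B), *for any fixed $p\in(d/2,m)$. On an event of probability at least $1-(\log n)^{-3}$,*

$$|L(\hat f)|\le(\log n)^2n^{-1/2}(\hat\delta+\Lambda^{d/4}\hat\delta^{3/2}+e),\qquad|W(\hat f)|\le(\log n)^2 .$$

*If $\eta_n$ is negligible and $\|g-f_*\|\le\eta_n$, there is a nearly normal $N$ such that, on this event, $\hat\delta\le\eta_n$ implies $|W(\hat f)-N|\le\varepsilon_n$.*

PROOF. (i) By (2.4), $\|\Pi_\Lambda\mathsf M_g\Pi_\Lambda\|_{\rm op}\le C(1+\Lambda^{d/2}\delta)$. Since $EL(f)^2\le Cn^{-1}\int(Bh_f)^2g\,d\mu$, the first bound follows. For the second, note that

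$$EV(w,w')^2\le4\iint w(x)^2w'(y)^2K(x,y)^2\,d\nu\,d\nu$$

and, by $2g(x)g(y)\le g(x)^2+g(y)^2$,

$$\iint K^2\,d\nu\,d\nu\le\int g^2\sum_kb_k^2\phi_k^2\,d\mu\le C\Lambda^d .$$

Now put $Y_i=\sigma_f^{-1/2}\{\mathbf y_f(x_i)-B^{1/2}h_f\}$ and $Q=\mathsf M_{q_f}$. Then $\|Y_i\|^2/n\le C\Lambda^d/(n\sigma_f)$, which is negligible. The variance $\Sigma$ of $Y_i$ satisfies

$$\sigma_f\Sigma=B^{1/2}QB^{1/2}+B^{1/2}\mathsf M_{w_f^2(g-f)}B^{1/2}-(B^{1/2}w_fg)^{\otimes2}.$$

The last two terms have Hilbert–Schmidt norm $O(\Lambda^{d/2}\delta+1)$, and the first has bounded operator norm. If $\delta$ is negligible, then so is $\|\Sigma\|_{\rm op}$, and $\operatorname{tr}\Sigma^2=\frac12+O(\varepsilon_n)$ by Lemma 1(iii). Lemma 2 applies with $A=I$.

(ii) In case (A), condition on $\hat f$ and use (i) and Chebyshev's inequality. Take $N=W(\hat f)$ if $\hat\delta\le\eta_n$, and $N=W(f_*)$ otherwise.

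In case (B), the functions $\tilde\phi_k=(1+\lambda_k^2)^{-p/2}\phi_k$ form an orthonormal basis of $H^p$, and $\sum_k\tilde\phi_k(x)^2\le C$ by (2.1). Put $\delta_*=\|g-f_*\|$ and

$$L'(w,w')=\int w\,B\{w'(g-f_*)\}\,d(\nu_n-\nu).$$

The squared norm of a linear or bilinear form on $H^p$ is at most the sum of the squares of its values on the basis. The estimates in (i) therefore give, for these norms,

$$E\|V\|^2\le C\Lambda^d,\qquad E\|L'\|^2\le Cn^{-1}\delta_*^2(1+\Lambda^{d/2}\delta_*),\qquad E\|\nu_n-\nu\|^2\le C/n .$$

For every $f\in\mathcal F$,

$$L(f)=L'(w_f,w_f)+\int w_fB\{w_f(f_*-f)\}\,d(\nu_n-\nu).$$

The $w_f$ are bounded in $H^p$. By (2.2), the last integrand has $H^p$ norm at most $C\|f-f_*\|_{H^p}$. Thus the two bounds follow from Chebyshev's inequality, simultaneously for all $f$. Finally, (2.3) gives $|W(f)-W(f_*)|\le C\|V\|\sigma_{f_*}^{-1}\|f-f_*\|^\eta$, so we may take $N=W(f_*)$. $\square$

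THEOREM 1 (Asymptotic null distribution). *If $\Lambda^{d/2}\ge nr_n^2e^{\sqrt{\log n}}$, then*

$$\sup_{f\in\mathcal F}\sup_z|P_f(Z(\hat f)\le z)-\Phi(z)|\to0 .$$

PROOF. Apply Lemma 3(ii) with $g=f_*=f$ and $\eta_n=r_n$. The event $\{\hat\delta\le r_n,\ e\le r_n\}$ has probability tending to 1 and does not depend on $(\beta,\Lambda)$. On its intersection with the event of the lemma,

$$\langle Bh_{\hat f},h_{\hat f}\rangle+2|L(\hat f)|\le C(\log n)^2(r_n^2+r_n\Lambda^{d/2}/n),$$

because $n^{-1/2}\le r_n$. Hence, for every pair satisfying (3.5),

$$(3.8)\qquad|Z(\hat f)-N|\le\varepsilon_n+nr_n^2(\log n)^3/\sigma_{\hat f}.$$

The hypothesis makes the last term negligible. $\square$

For alternatives of smoothness $s$, take $\beta_s(z)=(1-z^{2s})_+$. Integration gives

$$I(\beta_s)=\frac{2s}{2s+d},\qquad\frac{I(z^{2s}\beta_s)}{I(\beta_s)}=\frac d{4s+d},\qquad\frac{I(\beta_s^2)}{I(\beta_s)}=\frac{4s}{4s+d}.$$

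Define $\Lambda(s,R,\rho)=\{(4s+d)R^2/(d\rho^2)\}^{1/(2s)}$, and define $u_n(f)=u_n(f;s,R,\rho)>0$ by

$$(3.9)\qquad u_n(f)^2=\frac{(2s+d)\,d^{\,d/(2s)}}{(4s+d)^{1+d/(2s)}}\cdot\frac{n^2\rho^{4+d/s}}{\omega\|q_f\|^2R^{d/s}} .$$

With $\Lambda=\Lambda(s,R,\rho)$, this is equivalent to

$$(3.10)\qquad u_n(f)=\frac{4s}{4s+d}\cdot\frac{n\rho^2}{\|q_f\|\{2\omega I(\beta_s^2)\Lambda^d\}^{1/2}} .$$

Call $(s,R,\rho)$ *critical* if $(s,R)$ lies in a fixed compact subset of $(0,m/2)\times(0,\infty)$ and $c\le u_n\le C\sqrt\ell$. In that case

$$\Lambda\asymp(n/u_n)^{2/(4s+d)},\qquad\rho\asymp\Lambda^{-s},\qquad n\rho^2\asymp u_n\Lambda^{d/2}.$$

In particular, (3.5) holds and $\rho$ is negligible. Taking $t>2s$ in (3.6) shows that $nr_n^2/\Lambda^{d/2}=O(n^{-c})$.

THEOREM 2 (Power). *Let $(s,R,\rho)$ be critical and $\Lambda=\Lambda(s,R,\rho)$. Let $Z$ be based on $(\beta_{s'},\Lambda')$, where $s\le s'\le s+1/\ell$ and $\Lambda\le\Lambda'\le e^{1/\ell}\Lambda$. Then, uniformly in $g\in\mathcal A(s,R,\rho)$ and $z\le\log n$,*

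$$P_g(Z(\hat f)\le z)\le\Phi(z-u_n(f_*))+o(1).$$

PROOF. Work on the event of Lemma 3(ii), and put $\delta=\|h_{\hat f}\|$. Then $\rho\le\|h_*\|\le\delta\le C$ and $\|\hat f-f_*\|\le\hat\delta\le C\delta$.

In case (B), the inequality $m>2s$ allows a choice of $d/2<p<t<m$ with $4sp<td$. Interpolation between $L^2$ and $H^t$ gives $e\le C\delta^{1-p/t}$. Hence

$$|L(\hat f)|/\delta^2\le C(\log n)^2n^{-1/2}\big(\rho^{-1}+\Lambda^{d/4}\rho^{-1/2}+\rho^{-1-p/t}\big),$$

the last term being absent in case (A). This is negligible, since $\rho\ge cn^{-2s/(4s+d)}$ and $n^{-1/2}\Lambda^{d/4}\le C\rho$.

Next, $1-\beta_{s'}(\lambda_k/\Lambda')\le(\lambda_k/\Lambda)^{2s}$. So $\langle Bh_{\hat f},h_{\hat f}\rangle\ge\delta^2-\Lambda^{-2s}|h_{\hat f}|_s^2$, and $|h_{\hat f}|_s\le R+C\delta^\eta$ by (3.3). Thus (3.7) gives

$$Z(\hat f)\ge\frac n{\sigma_{\hat f}}\Big\{(1-\varepsilon_n)\delta^2-\frac{d\rho^2}{4s+d}(1+C\delta^\eta)^2\Big\}+W(\hat f).$$

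If $\delta>\rho(\log n)^2$, the right-hand side is at least $c(\log n)^4-(\log n)^2>\log n$.

Otherwise $\hat\delta\le\eta_n$, where $\eta_n=C\rho(\log n)^2$. This case can occur only if $\|g-f_*\|\le\eta_n$, so the last part of Lemma 3 applies. By Lemma 1,

$$\sigma_{\hat f}=\|q_{f_*}\|\{2\omega I(\beta_s^2)\Lambda^d\}^{1/2}\{1+O(1/\ell)\}.$$

Then (3.10) gives $Z(\hat f)\ge u_n(f_*)(1-C/\ell)+N-\varepsilon_n$. Since $u_n/\ell\to0$, the result follows. $\square$

3.3. *Optimality.* A test is a function $\psi$ of the sample with values in $[0,1]$. Fix $\alpha\in(0,1)$. The lower bounds rest on the following approximation of a likelihood ratio.

LEMMA 4. *Let $f\in\mathcal F$, and let $(s,R,\rho)$ be critical. Let $Z=Z(f)$ be based on the profile $\beta_s(z)1\{z>1/\log n\}$ and the cut-off $\Lambda=\Lambda(s,R',\rho')$, where $R'=R(1-1/\ell)$ and $\rho'=\rho(1+1/\ell)$. Then there are a number $v=u_n(f)\{1+O(1/\ell)\}$ and a prior distribution on*

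$$\{g\in\mathcal A(s,R,\rho):\|g-f\|_\infty\le\varepsilon_n\}$$

*such that the likelihood ratio $\mathcal L$ of the resulting mixture with respect to $P_f$ satisfies*

$$(3.11)\qquad E_f\{\mathcal L-G_v(Z)\}^2\le\varepsilon_n,\qquad G_v(z)=e^{vz-v^2/2}\,1\{z\le T\},\quad T=(\log n)^{1/4}.$$

PROOF. Write $Q=\mathsf M_{q_f}$ and $\sigma=\sigma_f$, and put

$$a=\frac{\rho'^2}{\omega\|q_f\|^2I(\beta_s)\Lambda^d},\qquad v=\frac{na\sigma}2 .$$

By Lemma 1 and (3.10), $v=u_n(f)\{1+O(1/\ell)\}$. Let $P$ be the projection onto the orthogonal complement of the vector $QB^{1/2}f^\gamma$. Let $h$ be a centred Gaussian function with variance operator

$$\Gamma=aB^{1/2}QPQB^{1/2}.$$

Then $\langle h,f^\gamma\rangle=0$, and $h$ contains only frequencies in $(\Lambda/\log n,\Lambda]$.

The means of $\|h\|^2$, $\Lambda^{-2s}|h|_s^2$ and $\langle Bh,h\rangle$ are given by Lemma 1, since replacing $P$ by $I$ changes each by $O(a)$. Each variance is at most $2\|\Gamma\|_{\rm op}\le Ca$ times the mean, so the relative standard deviations are $O(\Lambda^{-d/2})$. Also $\operatorname{var}h(x)\le Ca\Lambda^d\le C\rho^2$, and $h$ has Lipschitz constant at most $C\Lambda^{d+1}\|h\|$. Apply the Gaussian tail bound on a net of mesh $\Lambda^{-d-1}$, which has at most $n^C$ points. It follows that, on an event $\mathcal E$ of probability at least $1-\varepsilon_n$,

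$$\|h\|=\rho'\{1+O(1/\log n)\},\qquad|h|_s=R'\{1+O(1/\log n)\},$$

$$n\langle Bh,h\rangle/\sigma=v+O(\varepsilon_n),\qquad\|h\|_\infty\le C\rho\log n .$$

The prior is the distribution of the density $g=f+f^\gamma h$, conditional on $\mathcal E$.

Let $f_*$ be a nearest point of such a $g$. Then $\|h_*\|\le\|h\|$, and so $\|f_*-f\|\le C\rho$. By (3.3), $|h_*|_s\le|h|_s+C\rho^\eta\le R$. Take $t\in(s,m)$ and project (3.2) onto the frequencies above $\Lambda/\log n$. This gives

$$\|h_*\|\ge(1-C\rho^\eta)\|h\|-C(\Lambda/\log n)^{-t}\ge\rho .$$

Hence $g\in\mathcal A(s,R,\rho)$.

Let $h'$ be an independent copy of $h$, and put $\Xi=Q^{-1/2}\Gamma Q^{-1/2}$. Since $\int gg'/f\,d\mu=1+\langle h,Q^{-1}h'\rangle$,

$$E_f\mathcal L^2\le\Pr(\mathcal E)^{-2}E\exp(n\langle h,Q^{-1}h'\rangle)=\Pr(\mathcal E)^{-2}\det(I-n^2\Xi^2)^{-1/2}.$$

Here $n\|\Xi\|_{\rm op}\le Cna$ is negligible. By Lemma 1(ii), $Q^{-1/2}B^{1/2}Q$ differs from $Q^{1/2}B^{1/2}$ by $O(\Lambda^{d/2-c})$ in Hilbert–Schmidt norm. Therefore

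$$\|\Xi\|_{\rm HS}=a\{\operatorname{tr}(BQBQ)^{1/2}+O(\Lambda^{d/2-c})\}=2^{-1/2}a\sigma\{1+O(\varepsilon_n)\}.$$

As $v^2=O(\ell)$, this yields $E_f\mathcal L^2\le e^{v^2}+\varepsilon_n$.

By (3.7) and Lemma 3(i), $Z$ is nearly normal under $f$. Under each $g$ drawn from the prior,

$$E_g\{nL(f)/\sigma\}^2\le Cn\rho^2(1+\Lambda^{d/2}\rho)/\sigma^2\le\varepsilon_n,$$

so $Z-v$ is nearly normal. The functions $G_v$ and $G_v^2$ have total variation $e^{o(\sqrt{\log n})}$. Thus $E_fG_v(Z)^2$ and $E_f\{\mathcal LG_v(Z)\}$ are within $\varepsilon_n$ of their Gaussian values, both of which equal $e^{v^2}\Phi(T-2v)$. Consequently the left-hand side of (3.11) is at most $e^{v^2}\{1-\Phi(T-2v)\}+\varepsilon_n$, which is negligible. $\square$

THEOREM 3 (Known smoothness). *Let $0<s<m/2$ and $R>0$. Suppose that $\rho_nn^{2s/(4s+d)}$ has a finite positive limit, and put $u(f)=\lim u_n(f;s,R,\rho_n)$.*

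(i) *The test which rejects when $Z(\hat f)>z_\alpha$, with $(\beta,\Lambda)=(\beta_s,\Lambda(s,R,\rho_n))$, has size $\alpha+o(1)$. Its probability of a type II error is at most $\Phi(z_\alpha-u(f_*))+o(1)$, uniformly on $\mathcal A(s,R,\rho_n)$.*

(ii) *If $f\in\mathcal F$ and $E_f\psi_n\le\alpha+o(1)$, there are $g_n\in\mathcal A(s,R,\rho_n)$, converging uniformly to $f$, with $E_{g_n}(1-\psi_n)\ge\Phi(z_\alpha-u(f))-o(1)$.*

*In particular, the minimax probability of a type II error at level $\alpha$ tends to $\Phi(z_\alpha-\min_{\mathcal F}u)$.*

PROOF. Part (i) follows from Theorems 1 and 2. For (ii), use Lemma 4 and put $k=e^{vz_\alpha-v^2/2}$. The prior mean of the error probability is

$$E_f\{(1-\psi_n)\mathcal L\}\ge E_f\min(\mathcal L,k)-kE_f\psi_n .$$

By (3.11) and the near normality of $Z$, $E_f\min(\mathcal L,k)=\Phi(z_\alpha-v)+k\alpha+o(1)$. Since $v\to u(f)$, (ii) follows. For the last assertion, a test of size $\alpha+o(1)$ can be multiplied by $1-o(1)$ to have level $\alpha$. $\square$

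Now suppose that $s$ and $R$ are unknown. Consider all pairs $(\beta_{j/\ell},e^{k/\ell})$ satisfying (3.5), with $j,k$ integers and $1\le j\le\ell^2$. Let $\psi_n^*$ reject if, for at least one pair,

$$(3.12)\qquad Z(\hat f)>c_n+nr_n^2(\log n)^3/\sigma_{\hat f},\qquad c_n=(2\ell+8\log\ell)^{1/2}.$$

THEOREM 4 (Adaptation and consistency). (i) *The size of $\psi_n^*$ tends to $0$, and $\psi_n^*$ is consistent against every distribution outside the model.*

(ii) *Uniformly for $(s,R)$ in compact subsets of $(0,m/2)\times(0,\infty)$, $\rho>0$ and $g\in\mathcal A(s,R,\rho)$,*

$$E_g(1-\psi_n^*)\le\Phi\big(\sqrt{2\ell}-u_n(f_*;s,R,\rho)\big)+o(1).$$

(iii) *Let $f\in\mathcal F$, $0<s_-<s_+<m/2$, $R>0$ and $D\in\mathbb R$. Define $\rho_n(s,R)$ by $u_n(f;s,R,\rho_n(s,R))=\sqrt{2\ell}+D$. If $E_f\psi_n\le\alpha+o(1)$, then*

$$\sup_{s_-\le s\le s_+}\ \sup_{g\in\mathcal A(s,R,\rho_n(s,R))}E_g(1-\psi_n)\ge(1-\alpha)\Phi(-D)-o(1).$$

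*If $f$ maximizes $\|q_f\|$, the test $\alpha+(1-\alpha)\psi_n^*$ attains this bound, simultaneously for all $(s,R)$ in any compact subset of $(0,m/2)\times(0,\infty)$.*

PROOF. (i) There are $O(\ell^3\log n)$ pairs, and $e^{-c_n^2/2}=1/(\ell^4\log n)$. By (3.8), the size is at most

$$o(1)+C\ell^3\log n\,\{1-\Phi(c_n-\varepsilon_n)+\varepsilon_n+(\log n)^{-3}\}=o(1).$$

Let $\nu$ lie outside the model. For each $f\in\mathcal F$ the measure $w_f(\nu-f\mu)$ is nonzero. By compactness, there are $k_0$ and $c>0$ with

$$\sum_{k\le k_0}\Big\{\int w_f\phi_k\,d(\nu-f\mu)\Big\}^2\ge c\qquad\text{for all }f\in\mathcal F .$$

Take the pair with $j=\lceil\ell\rceil$ and the smallest cut-off. Then $b_k\to1$ for each $k$, $\Lambda^d/n\to0$, and

$$U(f)\ge\Big\|n^{-1}\sum_i\mathbf y_f(x_i)\Big\|^2-C\Lambda^d/n .$$

The law of large numbers is uniform over the compact set of continuous functions $\{w_f\phi_k:f\in\mathcal F,\ k\le k_0\}$. Hence $U(\hat f)\ge c/2$ with probability tending to 1. The critical value for $U(\hat f)$ in (3.12) tends to 0.

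(ii) If $u_n<1$, the bound is trivial. If $u_n>2\sqrt\ell$, decrease $\rho$ until $u_n=2\sqrt\ell$; this enlarges the class, and the bound is still $o(1)$. So $(s,R,\rho)$ may be taken to be critical. The grid then contains a pair to which Theorem 2 applies. For this pair the right-hand side of (3.12) is $\sqrt{2\ell}+o(1)$.

(iii) Choose $s_1,\dots,s_J\in[s_-,s_+]$, with $J\asymp(\log n)/\ell$, so that $2/(4s_j+d)$ increases in steps of $2\ell/\log n$. Lemma 4 provides $\mathcal L_j$, $Z_j$, $B_j$, $\Lambda_j$, $\sigma_j$ and $v_j=\sqrt{2\ell}+D+o(1)$. Since $\Lambda_{j+1}\ge\Lambda_j\log n$, the frequency bands are disjoint. All expectations below are under $f$.

Let $j<k$ and $a_1^2+a_2^2=1$. Then $a_1Z_j+a_2Z_k$ has the form in Lemma 2, where $Y$ consists of the two vectors used in Lemma 3(i) and $A=\operatorname{diag}(a_1I,a_2I)$. The off-diagonal block of $\Sigma$ is $(\sigma_j\sigma_k)^{-1/2}$ times the sum of a bounded operator of rank one and

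$$B_j^{1/2}QB_k^{1/2}=(B_j^{1/2}Q-QB_j^{1/2})B_k^{1/2}.$$

Its Hilbert–Schmidt norm is negligible, by Lemma 1(ii). So $a_1Z_j+a_2Z_k$ is nearly normal and has bounded second moment. By Chebyshev's inequality in the tails, its distribution function is within $\varepsilon_n$ of $\Phi$ in $L^1(\mathbb R)$ also. Therefore, for all $\mathbf a\in\mathbb R^2$,

$$(3.13)\qquad\big|Ee^{i(a_1Z_j+a_2Z_k)}-e^{-|\mathbf a|^2/2}\big|\le\varepsilon_n|\mathbf a| .$$

Put $T_0=(2\ell-4\log\ell)^{1/2}$. Take a smooth $\chi$ with values in $[0,1]$ which equals 1 on $[0,T_0-1/\ell]$, vanishes outside $[-1,T_0]$ and has its first three derivatives $O(\ell^3)$. Put $F_j(z)=e^{v_jz-v_j^2/2}\chi(z)$. Then

$$0\le F_j\le G_{v_j},\qquad F_j\le e^{T_0^2/2}=\ell^{-2}\log n,\qquad\int(1+|a|)|\widehat F_j(a)|\,da\le(\log n)^C,$$

where $\widehat F_j$ is the Fourier transform. By Fourier inversion and (3.13), the covariance of $F_j(Z_j)$ and $F_k(Z_k)$ is negligible, and

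$$EF_j(Z_j)=\int\chi(z+v_j)\,d\Phi(z)+O(\varepsilon_n)=\Phi(-D)+o(1).$$

Each $F_j(Z_j)$ has variance $O(\ell^{-2}\log n)$. So their average $\bar F$ has variance $O(1/\ell)$ and tends to $\Phi(-D)$ in $L^2$. By (3.11), the supremum in (iii) is at least

$$\frac1J\sum_jE\{(1-\psi_n)\mathcal L_j\}\ge E\{(1-\psi_n)\bar F\}-\varepsilon_n\ge(1-\alpha)\Phi(-D)-o(1).$$

The final assertion follows from (i) and (ii), since a maximizer of $\|q_f\|$ minimizes $u_n(f)$. $\square$

REMARK 1. For smooth models $m=\infty$, so one test is optimal for every $s>0$. The randomization in Theorem 4 serves only to produce the factor $1-\alpha$. The level $\alpha$ may instead be spent on a test with fixed coefficients, such as that of [19]. Rejecting when either test rejects retains the power of that test as well as the bound in (ii).

3.4. *Smoothness of the model.* The limit in Theorem 3 is always less than $1-\alpha$. The next result therefore shows that the restriction $s<m/2$ is sharp. The proof uses a random codebook, as in Wyner's [24] approximation of output distributions.

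THEOREM 5 (Necessity of $m>2s$). *Let $s,R,A>0$ and $\rho_n=An^{-2s/(4s+d)}$. There is a family $\mathcal F$ satisfying* (3.1) *with $m=2s$, and so with every $m\le2s$, for which the minimax probability of a type II error over $\mathcal A(s,R,\rho_n)$ at level $\alpha$ tends to $1-\alpha$ along a subsequence.*

PROOF. Put $N=\lceil A'n^{d/(4s+d)}\rceil$, where $A'$ is a large constant. Rescaling a bump function in a chart gives $\zeta_1,\dots,\zeta_N$ with disjoint supports, $\int\zeta_k\,d\mu=0$ and $\|\zeta_k\|=1$, such that $\|\sum_k\pm\zeta_k\|_{C^t}\le CN^{1/2+t/d}$ for $t=0$ and $t=2s$. For $e\in\{-1,1\}^N$, put

$$f_e=1+(40n)^{-1/2}\sum_ke_k\zeta_k,\qquad\delta_n=\|f_e-1\|=(N/40n)^{1/2}.$$

These densities are bounded in $C^{2s}$ and tend uniformly to 1.

Draw two independent random samples $S_n,S_n'$ of size $J=\lceil e^{N/20}\rceil$ from the uniform distribution on the cube. The likelihood of $f_e$ has squared $L^2(\mu^n)$ norm $(1+\delta_n^2)^n\le e^{N/40}$. So its average over either sample differs from its average over the cube by at most $e^{N/40}/J\to0$ in mean square. By Hoeffding's inequality, with probability at least $1-J^2e^{-N/8}\to1$, every $e\in S_n$ and $e'\in S_n'$ differ in at least $N/4$ places. In that case $\|f_e-f_{e'}\|\ge\delta_n$. Thus $S_n$ and $S_n'$ can be fixed so that this separation holds and the total variation distance between the two mixtures tends to 0.

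Choose a subsequence along which $\frac12\le f_e\le\frac32$ and $\delta_n$ is at least halved at each step. Let $\mathcal F$ consist of 1 and the $f_e$ with $e\in S_n$, for $n$ in this subsequence. Then (3.1) holds with $m=2s$.

Let $g=f_{e'}$ with $e'\in S_n'$. Then $\|g-f\|\ge\delta_n/2$ for all $f\in\mathcal F$. Hence $\|h_*\|\ge2^{-|\gamma|-1}\delta_n\ge\rho_n$ if $A'$ is large enough. Also $\|h_*\|\le\delta_n\to0$, and $h_*$ is bounded in $C^{2s}$. So $|h_*|_s\to0$ by (2.2) and (2.3), and $g\in\mathcal A(s,R,\rho_n)$ for large $n$. Any test of level $\alpha$ therefore has average power at most $\alpha+o(1)$ over these alternatives. The constant test $\psi=\alpha$ attains this value. $\square$

**4. The rotation group $SO(3)$.**

4.1. *The statistics.* Give $SO(3)$ the metric in which the distance between $\mathbf X$ and $\mathbf Y$ is the angle $\theta\in[0,\pi]$ of the rotation $\mathbf X'\mathbf Y$. The eigenvalues are $j(j+1)$, with multiplicities $(2j+1)^2$, so that $d=3$ and $\omega=4/3$. For the profile $\beta_s$,

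$$K(\mathbf X,\mathbf Y)=\sum_{j\ge0}\Big[1-\Big\{\frac{j(j+1)}{\Lambda^2}\Big\}^s\Big]_+(2j+1)\frac{\sin\{(j+\frac12)\theta\}}{\sin(\theta/2)} .$$

For $\gamma=1$,

$$U(\hat f)=\frac1{n(n-1)}\sum_{i\ne j}\frac{K(\mathbf X_i,\mathbf X_j)}{\hat f(\mathbf X_i)\hat f(\mathbf X_j)}-\frac2n\sum_i\frac1{\hat f(\mathbf X_i)}+1 .$$

4.2. *Matrix Fisher distributions.* The model fitted in [19] has densities

$$f(\mathbf X)=c(\kappa)^{-1}\exp\{\kappa\operatorname{tr}(\mathbf X_0'\mathbf X)\},\qquad c(\kappa)=e^\kappa\{I_0(2\kappa)-I_1(2\kappa)\},$$

where $\mathbf X_0\in SO(3)$ and $I_0,I_1$ are modified Bessel functions. With $0\le\kappa\le\kappa_0$, condition (3.1) holds with $m=\infty$, although $\mathbf X_0$ is not identifiable at $\kappa=0$. The mean is a bi-Lipschitz function of $\kappa\mathbf X_0$ on this set. Hence the member of the model whose mean is closest to the sample mean is an estimator of type (B). The constant in $\sigma_f$ and in (3.9) is

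$$\|q_f\|^2=c((2-4\gamma)\kappa)/c(\kappa)^{2-4\gamma}.$$

For example, when $s=3/2$, (3.9) becomes $u_n(f)^2=n^2\rho^6/(6R^2\|q_f\|^2)$. By Theorem 4, the adaptive detection boundary at this smoothness is

$$\rho^6\sim12R^2\max_{f\in\mathcal F}\|q_f\|^2\,n^{-2}\log\log n .$$

For the $\chi^2$ distance, $\gamma=1/2$, the factor $\|q_f\|$ equals 1 and the boundary does not depend on the model.
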